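\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\cok}{cok}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\title{\bf Equivariant Riemann-Roch theorems for\\ curves with arbitrary ramification}
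\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let a finite group act on a smooth projective curve. We determine all
equivariant vector bundles whose cohomology is a perfect complex over the
group ring, with no restriction on the rank, the ramification or the base
field. The rank of such a bundle turns out to be divisible by the order of
every second ramification group. We then prove an equivariant Riemann-Roch
formula with integral coefficients for every equivariant vector bundle on a
regular projective curve over any field. It extends the formula of
Fischbacher-Weitz and K\"ock by one local term, which vanishes exactly when
the cohomology is perfect.
\end{abstract}

\section*{Introduction}

Fix a field $k$ of characteristic $p$, a regular integral projective curve $X$
over $k$ and a finite group $G$ of $k$-automorphisms of $X$, and write
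$\pi:X\to Y:=X/G$ for the quotient map. The cohomology of a locally free
$G$-sheaf $\cE$ on $X$ defines a class
\[\chi(G,X,\cE):=[H^0(X,\cE)]-[H^1(X,\cE)]\]
in the Grothendieck group $K_0(G,k)$ of finitely generated $k[G]$-modules. In
general this class records only composition factors. It says more when the
complex $R\Gamma(X,\cE)$ is \emph{perfect}, that is, quasi-isomorphic to a
bounded complex of finitely generated projective $k[G]$-modules. Then it lies
in the subgroup $K_0(k[G])$ spanned by the projective modules, and it
determines $H^0(X,\cE)$ up to isomorphism if $H^1(X,\cE)=0$. So there are two
questions: for which $\cE$ is $R\Gamma(X,\cE)$ perfect, and what is
$\chi(G,X,\cE)$?

The subject begins with Chevalley and Weil \cite{CW}. For tamely ramified
covers the cohomology is always perfect, and over algebraically closed fields
its class is known from the work of Ellingsrud and L\o nsted \cite{EL}, Kani
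\cite{Ka} and Nakajima \cite{Na1}. Extending local results of Ullom \cite{Ul},
K\"ock \cite{Ko} answered both questions for $\cE=\cL(D)$, where
$D=\sum n_PP$ is an equivariant divisor and $k$ is algebraically closed. The
condition is that $\pi$ be weakly ramified (all second ramification groups
$G_{P,2}$ are trivial) and that $n_P\equiv-1$ modulo the wild ramification
index. Under this condition Fischbacher-Weitz and K\"ock
\cite[Theorem 3.4]{FK} obtained a formula with integral coefficients over every
perfect field. The most general form of it known to us is due to Kim, Tan,
Trihan and Tsoi \cite[Theorem 3.2]{KTTT}. They allow higher rank, but assume
that $k$ is perfect, that $\pi$ is weakly ramified and that the completed
stalks of $\cE$ are, under the inertia groups, direct sums of fractional ideals
satisfying K\"ock's congruence. They remark at the end of \cite[\S2]{KTTT} that
a version of K\"ock's local criterion in higher rank could be quite
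complicated. For arbitrary ramification there are formulae in $K_0(G,k)$ for
the difference of two Euler characteristics \cite{Bo} and for the multiple
$|G|\,\chi(G,X,\cE)$ (\cite[Theorem 3.1]{Ko}, \cite[Theorem 4.2]{FK}). When the
Sylow $p$-subgroups of $G$ are cyclic, Bleher and Wood \cite{BW} describe the
Riemann-Roch spaces of divisors of large degree up to isomorphism.

Here we answer both questions for all ranks and all types of ramification.
For $k$ perfect, Theorem~\ref{criterion} says that $R\Gamma(X,\cE)$ is perfect
if and only if, at every closed point $P$,
\[\hat\cE_P\cong\hat\fm_P\otimes_{k(P)}\cE(P)\ \text{ under }G_{P,1}
\qquad\text{and}\qquad \cE(P)\text{ is free over }k(P)[G_{P,2}].\]
Here $\hat\cE_P$ is the completed stalk, $\cE(P)$ is the fibre and $\hat\fm_P$
is the maximal ideal of $\hat\cO_{X,P}$. For a smooth, geometrically
irreducible curve over any field, the same criterion holds at the geometric
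points. In particular $|G_{P,2}|$ must divide the rank of $\cE$, which explains
why weak ramification appears in rank one. Our main formula,
Theorem~\ref{main}, holds with no hypothesis on $k$, $\pi$ or $\cE$. It reads
\begin{multline*}
\chi(G,X,\cE)=-r[N_{G,X}]
+\sum_{R\in Y}\sum_{i=1}^r\sum_{d=1}^{l_{\tilde R,i}}
[\Ind_{G_{\tilde R}}^GW_{\tilde R,d}]+c(\cE)[k[G]]\\
+\sum_{R\in Y}[\Ind_{G_{\tilde R}}^GT_{\tilde R}(\cE)],
\end{multline*}
where $r$ is the rank of $\cE$ and $\tilde R$ is a point above $R$. The modules
$N_{G,X}$ and $W_{P,d}$ are projective and agree with those of \cite{FK} when
the latter are defined. The coefficients are explicit integers. The new term
$T_P(\cE)$ is the non-projective part of $\hat\cE_P$; we construct it and
compute its dimension and composition factors. All $T_P(\cE)$ vanish if and
only if $R\Gamma(X,\cE)$ is perfect.

In Section~1 we define $W_{P,d}$ as a projective cover. This gives a local
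proof, in all cases, of the divisibility statement
\cite[Theorem 3.4(a)]{FK}, which was proved there by a global argument, and
locally only in two tame situations.

Section~2 is local. It contains the construction of $T_P(\cE)$ and the
classification of the semilinear lattices that are projective over the group
ring (Theorem~\ref{local}). The classification uses rank varieties in one
direction and the Hasse-Arf theorem in the other. The idea behind $T_P(\cE)$,
to divide by a free submodule whose generators have suitable traces, appears
in Garnek's local terms for the differentials of $p$-group covers \cite{Ga}.

Section~3 contains the global results. The passage from projective stalks to a
perfect complex is the argument of Nakajima \cite{Na1} and Chinburg \cite{Ch}.
As in \cite{FK}, we first find a formula with rational coefficients. We obtain
it by computing degrees on $Y$, so that no extension of the base field is
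needed. In Section~4 we determine the ranks in which perfect cohomology occurs
and draw some further consequences.

Two things are not done here. We do not decompose $T_P(\cE)$ into
indecomposable modules. And if $X$ is regular but not smooth and $r>1$, then at
points with inseparable residue field extension we have only a numerical test
for the vanishing of $T_P(\cE)$ (Lemma~\ref{index}), not a classification.

\section{Preliminaries}

We keep the notation of the introduction and put $n:=|G|$. Points are closed
points. If $p=0$, a $p$-group means the trivial group. The curve $Y$ is regular
and $\pi$ is finite and flat of degree $n$. For a locally free sheaf $\cF$ on
$X$ or $Y$ we put $\chi(\cF):=\dim_kH^0(\cF)-\dim_kH^1(\cF)$ and
$\deg\cF:=\chi(\cF)-\rk(\cF)\chi(\cO)$. Pulling back by $\pi$ multiplies
degrees by $n$. For a finite group $H$ we write $\Tr_H:=\sum_{\sigma\in H}\sigma$.

Let $P\in X$ and $R:=\pi(P)$. Let $G_P\supseteq I_P\supseteq S_P$ be the
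decomposition, inertia and wild inertia groups; $S_P$ is the unique Sylow
$p$-subgroup of $I_P$. When $P$ is fixed we drop it from the notation where
convenient, and put
\[B:=\hat\cO_{X,P},\qquad B':=B^{S},\qquad A:=B^{G_P}=\hat\cO_{Y,R},
\qquad\Gamma:=G_P/S.\]
The maximal ideals of $B$ and $B'$ are $\fm$ and $\fn$. The residue fields of
$B,B',A$ are $\lambda,\lambda',\kappa$. We put
\[\theta_P:=\fm/\fm^2,\qquad\tau_P:=\fn/\fn^2,\]
and write $\theta^j=\fm^j/\fm^{j+1}$ and $\tau^j=\fn^j/\fn^{j+1}$ for their
tensor powers.

We recall some ramification theory from \cite[II \S9]{Ne} and
\cite[Chapters III, IV]{Se}. The extension $B'/A$ is tamely ramified, with
ramification index $e^t_P:=(I_P:S)$. The extension $\lambda'/\kappa$ is Galois
with group $G_P/I_P$, of order $f_P$ say, and $\lambda/\lambda'$ is purely
inseparable. The group $I_P/S$ acts on $\tau$ by a faithful character. Let
$e^w_P$ be the ramification index and $\delta_P$ the exponent of the different
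of $B/B'$. By \cite[III, Proposition 7]{Se},
\begin{equation}\label{trace}
\Tr_S(\fm^i)=\fn^{\lfloor(i+\delta)/e^w\rfloor}\qquad(i\in\ZZ).
\end{equation}

We call $P$ \emph{residually separable} if $\lambda/\kappa$ is separable; this
always holds if $k$ is perfect. In that case $\lambda=\lambda'$, $S=G_{P,1}$,
$e^w=|S|$ and $\tau\cong\theta^{e^w}$, where the $G_{P,s}$ are the ramification
groups in the lower numbering. If moreover $G_{P,2}=1$, then $\delta=2e^w-2$,
and $e^w\equiv1\bmod e^t$ because $I_P/S$ acts freely on $S\setminus\{1\}$
\cite[IV, Proposition 9]{Se}.

If a group $H$ acts on a discrete valuation ring, an \emph{$H$-lattice} is a
finitely generated free module over that ring with a semilinear action of $H$.
Over a field we speak of a \emph{semilinear representation}. A \emph{lattice}
without qualification is a $G_P$-lattice over $B$. Twisted group rings are
written $B'\rtimes G_P$ and so on.

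Let $H$ be a $p$-group and $F$ a field of characteristic $p$. For an
$F[H]$-module $M$ of any dimension the following are equivalent: $M$ is free;
$M$ is projective; $M$ is cohomologically trivial; one Tate cohomology group
$\hat H^i(H,M)$ vanishes \cite[VI.8]{Br}. So the property does not depend on
$F$, and we call such modules \emph{$H$-free}. The tensor product of an
$H$-free module with any $F[H]$-module is $H$-free. We also recall that over
the group algebra of any finite group, projective modules are injective.

\begin{lemma}\label{free}
Let $H$ be a $p$-group and let all modules be over fields of characteristic $p$.
\begin{enumerate}
\item[(a)] If two terms of a short exact sequence are $H$-free, so is the third.
\item[(b)] If $Z$ is normal in $H$, then $M$ is $H$-free if and only if $M$ is
$Z$-free and $M^Z$ is $H/Z$-free.
\item[(c)] Let $H$ act linearly on a finitely generated free module $M$ over a
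discrete valuation ring with uniformizer $u$. Then $M$ is $H$-free if and only
if $M/uM$ is, and in that case $(M/uM)^H=M^H/uM^H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from the long exact cohomology sequence. In (b), ``only if''
is clear and ``if'' follows from the inflation-restriction sequence for $H^1$.
In (c), if $M/uM$ is $H$-free, then $u$ acts surjectively on $H^1(H,M)$, which
therefore vanishes by Nakayama's lemma. The rest follows from (a) and from
$H^1(H,uM)=0$.
\end{proof}

The next lemma collects folklore on the tame extension $B'/A$; compare
\cite[\S2]{KTTT}.

\begin{lemma}\label{tame}
\begin{enumerate}
\item[(a)] Every semilinear representation of $\Gamma$ over $\lambda'$ is a
direct sum of powers $\tau^j$ and is projective over $k[\Gamma]$. We have
$\tau^i\cong\tau^j$ if and only if $i\equiv j\bmod e^t$. The space
$(\tau^j)^\Gamma$ has dimension $[\kappa:k]$ over $k$ if $e^t$ divides $j$, and
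is zero otherwise.
\item[(b)] Every $\Gamma$-lattice $L$ over $B'$ is projective over
$B'\rtimes\Gamma$. It is isomorphic to $\bigoplus_i\fn^{-a_i}$ for integers
$0\le a_i<e^t$ which are unique up to order. Moreover $L^\Gamma=\Tr_\Gamma L$
and
\begin{equation}\label{tameindex}
\dim_k(L/B'L^\Gamma)=f\sum_{a=0}^{e^t-1}a\,
\dim_k(\tau^a\otimes_{\lambda'}L/\fn L)^\Gamma .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Decomposing a semilinear representation $V$ into eigenspaces for $I_P/S$ gives
$V\cong\bigoplus_{j=0}^{e^t-1}\tau^j\otimes(\tau^{-j}\otimes V)^{I_P}$. By
Galois descent for $\lambda'/\kappa$, each $(\tau^{-j}\otimes V)^{I_P}$ is a
sum of copies of $\lambda'$. This proves (a) except for projectivity.

By tameness there is $b\in B'$ with $\Tr_\Gamma(b)=1$. Hence
$L^\Gamma=\Tr_\Gamma L$. If $s$ is a $B'$-linear section of an equivariant
surjection onto $L$, then $\sum_\gamma\gamma\circ(bs)\circ\gamma^{-1}$ is an
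equivariant section. So $L$ is projective. In the same way $V$ is projective
over $\lambda'\rtimes\Gamma$, which is free over $k[\Gamma]$. By projectivity
and Nakayama's lemma, an isomorphism $L/\fn L\cong\bigoplus\tau^{-a_i}$ lifts to
$L\cong\bigoplus\fn^{-a_i}$. Finally, for $L=\fn^{-a}$ with $0\le a<e^t$ we
have $L^\Gamma=A$, and both sides of (\ref{tameindex}) equal $af[\kappa:k]$.
\end{proof}

\begin{defn}
For $d\in\ZZ$, let $W_{P,d}$ be the $k[G_P]$-projective cover of
$\tau_P^{-d}$. It depends only on $d$ modulo $e_P^t$.
\end{defn}

\begin{prop}\label{W}
We have $W_{P,d}^{S}\cong\tau^{-d}$. If $\Cov$ denotes the $k[I_P]$-projective
cover, then
\[\Ind_{I_P}^{G_P}\Cov(\tau^{-d})\cong\bigoplus^{f_P}W_{P,d}.\]
\end{prop}

\begin{proof}
The kernel of $k[G_P]\to k[\Gamma]$ is nilpotent. So taking $S$-coinvariants is
a bijection from the isomorphism classes of finitely generated projective
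$k[G_P]$-modules to those of $k[\Gamma]$, and its inverse is the projective
cover. The same holds for $I_P$. By Lemma~\ref{tame}(a), the coinvariants of
$W_{P,d}$ are thus $\tau^{-d}$, and $\Tr_S$ identifies them with the
invariants. The coinvariants of the induced module are
$\Ind_{I_P/S}^\Gamma\tau^{-d}\cong\tau^{-d}\otimes_kk[G_P/I_P]$. This is a
semilinear representation of dimension $f$ over $\lambda'$ on which $I_P$ acts
by the same character as on $\tau^{-d}$. Hence it is a sum of $f$ copies of
$\tau^{-d}$.
\end{proof}

If $k$ is perfect and $\pi$ is weakly ramified, then
$\tau\cong\theta^{e^w}\cong\theta$. So $W_{P,d}$ is then the module of
\cite[Theorem 3.4(a)]{FK}.

\section{Projective lattices over the completed local rings}

Throughout this section the point $P$ is fixed. We first split off the
projective part of an arbitrary lattice.

\begin{prop}\label{defect}
Let $M$ be a lattice of rank $r$.
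\begin{enumerate}
\item[(a)] There is a projective $B'\rtimes G_P$-submodule $M_0\subseteq M$ of
finite colength with $M_0^S=\Tr_SM$. It is projective over $A[G_P]$ and over
$k[G_P]$.
\item[(b)] The $k[G_P]$-module $T(M):=M/M_0$ has no non-zero projective summand,
and $M\cong M_0\oplus T(M)$ over $k[G_P]$. Up to isomorphism, $T(M)$ does not
depend on $M_0$.
\item[(c)] The following are equivalent: $T(M)=0$; $M$ is projective over
$A[G_P]$; $M$ is $S$-free.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Put $\Lambda:=B'\rtimes G_P$. This ring is free over $B'[S]$ and over
$A[G_P]$, the element $\Tr_S$ is central in it, and the kernel $J$ of
$\Lambda\to B'\rtimes\Gamma$ is nilpotent. By Galois descent, $\Tr_SM$ is a
$\Gamma$-lattice of rank $r$ over $B'$. It is projective over $\Lambda/J$ by
Lemma~\ref{tame}. Lifting idempotents, we find a finitely generated projective
$\Lambda$-module $M_0$ and a surjection $\rho:M_0\to\Tr_SM$ with kernel $JM_0$.
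Choose a $\Lambda$-linear map $\phi:M_0\to M$ with $\Tr_S\circ\phi=\rho$.

The module $M_0$ is free of rank $r$ over the local ring $B'[S]$. So $\Tr_S$
induces an isomorphism $M_0/JM_0\to M_0^S$, and $\phi$ maps $M_0^S$
isomorphically onto $\Tr_SM$. The kernel of $\phi$ has no non-zero
$S$-invariants and is therefore zero. Both $M_0$ and $M$ have rank $r|S|$ over
$B'$, so the cokernel has finite length.

(b) The module $T(M)$ is killed by $\Tr_S$, which is not true of any non-zero
$S$-free module. The inclusion of $M_0$ splits over $k[G_P]$ because $M_0$ is
injective. Since $M_0$ is a direct sum of finite-dimensional indecomposable
projective modules, uniqueness follows from the Krull-Schmidt-Azumaya theorem.

(c) Each condition implies the next. If $M$ is $S$-free, so is $T(M)$, which
must then be zero.
\end{proof}

\begin{lemma}\label{index}
Let $M$ and $M_0$ be as above and put $\nu(M):=\dim_k(M/B\Tr_SM)$.
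\begin{enumerate}
\item[(a)] For every finite-dimensional $k[S]$-module $Q$, the natural map
\[B\otimes_{B'}(M_0\otimes_kQ)^S\to M\otimes_kQ\]
is injective, and its cokernel has dimension $\nu(M)\dim_kQ$.
\item[(b)] We have $\dim_kT(M)=\nu(M)-\frac r2\,\delta\,[\lambda:k]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Source and target are exact functors of $Q$, since $M_0$ is $S$-free and
$B$ is flat over $B'$. All composition factors of $Q$ are trivial. So the snake
lemma reduces us to $Q=k$, where the claim follows from Galois descent and the
definition of $\nu(M)$.

(b) The map $x\mapsto\sum_\sigma\sigma x\otimes\sigma$ identifies $M$ with
$(M\otimes k[S])^S$, and likewise for $M_0$. Let
$\mu_M:B\otimes_{B'}M\to M\otimes_kk[S]$ be the resulting injection. Part (a)
for $Q=k[S]$ gives
\[|S|\,\nu(M)=|S|\dim_kT(M)+\dim_k\cok\mu_M.\]
If $M$ is replaced by an $S$-sublattice of finite colength, the source and the
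target of $\mu_M$ shrink by the same dimension, so $\dim_k\cok\mu_M$ does not
change. We may thus compute it for $BM^S\cong B^r$. The square of the
determinant of $\mu_B$ generates $\mathfrak dB$, where $\mathfrak d$ is the
discriminant of $B/B'$. As $\mathfrak d$ is the norm of the different, we have
$\dim_k(B/\mathfrak dB)=|S|\,\delta\,[\lambda:k]$. Hence
$\dim_k\cok\mu_M=\frac r2|S|\,\delta\,[\lambda:k]$.
\end{proof}

This also determines the composition factors of $T(M)$. The Grothendieck group
of $B'\rtimes G_P$-modules of finite length is $\ZZ[\tau]/(\tau^{e^t}-1)$.
Computing $[M/\fn M_0]$ in it in two ways gives
\[(1-\tau)[T(M)]=[M/\fn M]-[M_0/\fn M_0],\]
where $M_0/\fn M_0$ is the $\lambda'\rtimes G_P$-projective cover of
$\Tr_SM/\fn\Tr_SM$. This relation fixes $[T(M)]$ up to a multiple of
$1+\tau+\dots+\tau^{e^t-1}$, and Lemma~\ref{index}(b) fixes the multiple.

For the rest of this section, $P$ is residually separable. Choose a coefficient
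field of $A$. By Hensel's lemma its separable closure in $B$ is a coefficient
field of $B$, which we identify with $\lambda$. It is stable under $G_P$ and
fixed pointwise by $I_P$. Note that $\fm^{-1}M/M\cong M/\fm M$ as
$\lambda[S]$-modules, because $S$ acts trivially on $\theta$. The following
theorem extends \cite[Theorem 1.1]{Ko} from fractional ideals to all lattices,
in equal characteristic.

\begin{theorem}\label{local}
Let $M$ be a lattice and $V:=\fm^{-1}M/M$. The following are equivalent.
\begin{enumerate}
\item[(i)] $M$ is projective over $A[G_P]$.
\item[(ii)] $V$ is $G_{P,2}$-free and $M\cong\fm\otimes_\lambda V$ as
$G_P$-lattices.
\item[(iii)] $V$ is $G_{P,2}$-free and $M\cong\fm\otimes_\lambda V$ as
$G_{P,1}$-lattices.
\end{enumerate}
Thus $V\mapsto\fm\otimes_\lambda V$ is a bijection, on isomorphism classes, from
the $G_{P,2}$-free semilinear representations of $G_P$ over $\lambda$ to the
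lattices that are projective over $A[G_P]$.
\end{theorem}

The proof needs four lemmas. We use three standard theorems on
finite-dimensional modules for a $p$-group in characteristic $p$
\cite[\S\S5.2, 5.7, 5.8]{Be}. By Chouinard's theorem, a module is free if its
restrictions to all elementary abelian subgroups are free. Next let $E$ be
elementary abelian with basis $g_1,\dots,g_s$ and let the field $F$ be
algebraically closed. For $0\ne\alpha\in F^s$ put
$u_\alpha:=\sum\alpha_i(g_i-1)$. The rank variety $\mathcal V(U)$ of an
$F[E]$-module $U$ consists of $0$ and those $\alpha$ for which $U$ is not free
over $F[u_\alpha]\cong F[u]/(u^p)$. By Dade's lemma, $U$ is free if and only if
$\mathcal V(U)=\{0\}$. By the tensor product theorem of Carlson and
Avrunin-Scott, $\mathcal V(U\otimes V)=\mathcal V(U)\cap\mathcal V(V)$.

\begin{lemma}\label{loewy}
Let $p>0$, let $H$ be a $p$-group and let $J$ be the augmentation ideal of
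$\lambda[H]$. Let $U\ne0$ and $V$ be finite-dimensional $\lambda[H]$-modules
with $J^{p-1}U=0$. If $U\otimes_\lambda V$ is free, so is $V$.
\end{lemma}

\begin{proof}
We may assume that $\lambda$ is algebraically closed and, by Chouinard's
theorem, that $H$ is elementary abelian. Every $u_\alpha^{p-1}$ kills $U$, so
$\mathcal V(U)$ is the whole space. Therefore
$\mathcal V(V)=\mathcal V(U\otimes V)=\{0\}$.
\end{proof}

In the next three lemmas, $B=\lambda[[t]]$ may be any power series ring.

\begin{lemma}\label{split}
Let $H$ be a finite group of automorphisms of $B$ that preserve $\lambda$. Let
$M$ be an $H$-lattice and $V:=\fm^{-1}M/M$. If $H^1(H,\Hom_\lambda(V,M))=0$,
then $M\cong\fm\otimes_\lambda V$ as $H$-lattices.
\end{lemma}

\begin{proof}
Apply $\Hom_\lambda(V,-)$ to $0\to M\to\fm^{-1}M\to V\to0$ and take invariants.
The identity of $V$ lifts to an equivariant $\lambda$-linear section
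$V\to\fm^{-1}M$. By Nakayama's lemma it induces an isomorphism
$B\otimes_\lambda V\to\fm^{-1}M$. Now multiply by $\fm$.
\end{proof}

\begin{lemma}\label{deep}
Let $H$ be a finite group of $\lambda$-automorphisms of $B$ that equals its
second ramification group $H_2$. If an $H$-lattice $M$ is $H$-free, then so is
$M/\fm M$.
\end{lemma}

\begin{proof}
We use induction on the order of the $p$-group $H$, the case $H=1$ being
trivial. Let $Z$ be a normal subgroup of order $p$. Then $B^Z=\lambda[[u]]$
with $uB=\fm^p$. Let $i_H(\sigma)$ be the valuation of $\sigma t-t$, so that
$i_H(\sigma)\ge3$ for all $\sigma$. By \cite[IV, Proposition 3]{Se},
\[i_{H/Z}(\bar\sigma)=\frac1p\sum_{\sigma\mapsto\bar\sigma}i_H(\sigma)\ge3.\]
So $H/Z$, acting on $B^Z$, again equals its second ramification group.

By Lemma~\ref{free}(b), $M$ is $Z$-free and the $H/Z$-lattice $M^Z$ is
$H/Z$-free. By induction, $M^Z/uM^Z$ is $H/Z$-free. By Lemma~\ref{free}(c),
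$M/uM$ is $Z$-free with invariants $M^Z/uM^Z$. Hence $M/uM=M/\fm^pM$ is
$H$-free, by Lemma~\ref{free}(b) again.

Put $V:=\fm^{-1}M/M\cong M/\fm M$. The module $\Hom_\lambda(V,M)$ is $H$-free,
so Lemma~\ref{split} gives
\[M/\fm^pM\cong U\otimes_\lambda V\qquad\text{with }U:=\fm/\fm^{p+1}.\]
For all $\sigma\in H$ and all $i$ we have $(\sigma-1)\fm^i\subseteq\fm^{i+2}$.
Thus $J^{p-1}\fm\subseteq\fm^{2p-1}\subseteq\fm^{p+1}$, and $V$ is free by
Lemma~\ref{loewy}.
\end{proof}

\begin{lemma}\label{blocks}
Let $E$ be an elementary abelian $p$-group of $\lambda$-automorphisms of $B$,
and put $q:=(E:E_2)$. Then for all $j\in\ZZ$,
\[U_j:=\fm^{1+qj}/\fm^{1+q(j+1)}\cong\lambda[E/E_2]\quad
\text{as $\lambda[E]$-modules.}\]
\end{lemma}

\begin{proof}
We have $E=E_1$. Suppose that $E_2\ne1$, and let $m\ge2$ be the largest integer
with $E_m=E_2$. The Hasse-Arf theorem \cite[V \S7]{Se} says that the upper
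ramification jumps of a totally ramified abelian extension are integers. The
upper jump corresponding to $m$ is $1+(m-1)/q$. Hence $m>q$. Since
$(\sigma-1)\fm^i\subseteq\fm^{i+m}$ for $\sigma\in E_m$, the group $E_2$ acts
trivially on $U_j$.

Let $E'$ be a complement of $E_2$ in $E$. It has order $q$ and trivial second
ramification group, so the different of $B/B^{E'}$ has exponent $2q-2$. By
(\ref{trace}), applied to $E'$, the set $\Tr_{E'}(\fm^{1+qj})$ contains an
element of valuation $q(j+1)$. So $\Tr_{E'}$ does not kill $U_j$. As $\Tr_{E'}$
spans the socle of $\lambda[E']$, the module $U_j$ contains a copy of
$\lambda[E']$. Both have dimension $q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Assume (i). Then $M$ is $S$-free, and so is the lattice $\Hom_\lambda(V,M)$. By
Proposition~\ref{defect}(c) the latter is projective over $A[G_P]$, so its
first cohomology vanishes. Lemma~\ref{split} gives
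$M\cong\fm\otimes_\lambda V$. Lemma~\ref{deep}, applied to $H=G_{P,2}$, shows
that $V$ is $G_{P,2}$-free. This proves (ii), which implies (iii).

Assume (iii), and let $E\subseteq S$ be elementary abelian. Then
$E_2=E\cap G_{P,2}$, so $V$ is $E_2$-free. By Lemma~\ref{blocks}, the module
$M/\fn M\cong(\fm/\fm^{1+|S|})\otimes_\lambda V$ has a filtration with
quotients $\lambda[E/E_2]\otimes_\lambda V\cong\Ind_{E_2}^EV$. These are
$E$-free. By Chouinard's theorem, $M/\fn M$ is $S$-free. Now (i) follows from
Lemma~\ref{free}(c) and Proposition~\ref{defect}(c).

The last assertion follows because $\fm^{-1}M/M\cong V$ for
$M=\fm\otimes_\lambda V$.
\end{proof}

For a projective lattice $M$, the tame lattice $\Tr_SM=M^S$ can be read off
from the fibre of $M$.

\begin{prop}\label{fibre}
Let $M$ be a lattice that is projective over $A[G_P]$. Then the semilinear
representations
\[M^S/\fn M^S\qquad\text{and}\qquad
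\bigoplus_{j=0}^{|G_{P,2}|-1}\theta^j\otimes_\lambda(M/\fm M)^{G_{P,2}}\]
of $G_P$ have the same composition factors.
\end{prop}

\begin{proof}
Put $H:=G_{P,2}$. First let $H=1$ and write $M=\fm\otimes_\lambda V$. Both
sides are exact functors of $V$, so we may assume that $S$ acts trivially on
$V$. They are then $\tau\otimes V$ and $\theta\otimes V$, and
$\tau\cong\theta$.

In general, we apply this case to the group $G_P/H$ acting on $X/H$, and to the
lattice $M^H$ over $B^H$. This lattice is $S/H$-free, and the second
ramification group of $G_P/H$ is trivial
\cite[IV, Corollary to Proposition 3]{Se}. So $M^S/\fn M^S$ has the same
composition factors as the fibre of $M^H$. By Lemma~\ref{free}(c), that fibre
is $(M/\fm^{|H|}M)^H$. The $\fm$-adic filtration of $M/\fm^{|H|}M$ has
quotients $\theta^j\otimes M/\fm M$. They are $H$-free by Theorem~\ref{local},
so the induced filtration on the invariants has quotients
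$\theta^j\otimes(M/\fm M)^H$.
\end{proof}

\section{The equivariant Euler characteristic of an arbitrary locally free
$G$-sheaf}

Let $\cE$ be a locally free $G$-sheaf of rank $r$ on $X$. For $P\in X$ put
$T_P(\cE):=T(\hat\cE_P)$, which is zero if $S_P=1$. Using Lemma~\ref{tame}(b),
define integers $l_{P,i}\in\{0,\dots,e_P^t-1\}$ by
\begin{equation}\label{l}
\Tr_{S_P}(\hat\cE_P)\cong\bigoplus_{i=1}^r\fn^{-l_{P,i}}.
\end{equation}
For each $R\in Y$ we choose $\tilde R\in\pi^{-1}(R)$ and put
\[w_{R,d}:=[\Ind_{G_{\tilde R}}^GW_{\tilde R,d}]\in K_0(k[G]),\qquad
T:=\bigoplus_{R\in Y}\Ind_{G_{\tilde R}}^GT_{\tilde R}(\cE).\]

The completed stalk of $\pi_*\cE$ at $R$ is $\Ind_{G_{\tilde R}}^GM$ with
$M=\hat\cE_{\tilde R}$. Choose $M_0\subseteq M$ as in
Proposition~\ref{defect}. We obtain an exact sequence of coherent
$\cO_Y[G]$-modules
\[0\to\cF\to\pi_*\cE\to\cT\to0,\]
where $\cF$ has completed stalks $\Ind_{G_{\tilde R}}^GM_0$ and $\cT$ is a
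torsion sheaf with $H^0(Y,\cT)=T$. For a finite-dimensional $k[G]$-module $Q$
put $\cF_Q:=(\cF\otimes_kQ)^G$. For a finitely generated projective
$k[G]$-module $C$ put
\[\langle C,Q\rangle:=\dim_k(C\otimes_kQ)^G=\dim_k\Hom_{k[G]}(C^*,Q).\]
Taking $Q$ simple, we see that an element of $K_0(k[G])_\QQ$ is determined by
its pairings with all $Q$.

\begin{lemma}\label{complex}
There are finitely generated projective $k[G]$-modules $C^0,C^1$ such that
$R\Gamma(X,\cE)$ is represented by a complex $C^0\oplus T\to C^1$ in degrees
$0$ and $1$, and such that $\psi(\cE):=[C^0]-[C^1]$ satisfies
$\langle\psi(\cE),Q\rangle=\chi(\cF_Q)$ for all $Q$.
\end{lemma}

\begin{proof}
Choose an effective divisor $\Delta$ on $Y$ with $H^1(Y,\cF(\Delta))=0$. Put
$C^0:=H^0(Y,\cF(\Delta))$ and $C^1:=H^0(Y,\cF(\Delta)/\cF)$. For $U\subset Y$
open and affine, the sections of $\cF$ and of $\cF(\Delta)$ over $U$ are
projective over $\cO_Y(U)[G]$, because their completions are projective and
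$\Ext^1$ of finitely generated modules commutes with completion. In particular
they are projective over $k[G]$. It follows that $C^1$ is projective. It also
follows that, for a cover of $Y$ by two affine open sets, the \v Cech sequence
\[0\to C^0\to\cF(\Delta)(U_1)\oplus\cF(\Delta)(U_2)\to
\cF(\Delta)(U_1\cap U_2)\to0\]
splits, so that $C^0$ is projective. The sequence
$0\to\cF\to\cF(\Delta)\to\cF(\Delta)/\cF\to0$ likewise splits over $k[G]$ on
affine open sets. Both sequences therefore stay exact under $(-\otimes Q)^G$.
This gives $\chi(\cF_Q)=\langle C^0,Q\rangle-\langle C^1,Q\rangle$.

Let $\cG$ be the pushout of $\cF(\Delta)\leftarrow\cF\to\pi_*\cE$. The exact
sequence $0\to\cF(\Delta)\to\cG\to\cT\to0$ shows that $H^1(Y,\cG)=0$ and, as
$C^0$ is injective, that $H^0(Y,\cG)\cong C^0\oplus T$. So
$0\to\pi_*\cE\to\cG\to\cF(\Delta)/\cF\to0$ is an acyclic resolution, and it
yields the required complex.
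\end{proof}

We can now answer the first question of the introduction. The following theorem
generalizes \cite[Theorem 2.1]{Ko}, \cite[Theorem 3.2]{FK} and the first part of
\cite[Theorem 3.2]{KTTT}.

\begin{theorem}\label{criterion}
\begin{enumerate}
\item[(a)] The complex $R\Gamma(X,\cE)$ is perfect if and only if $T_P(\cE)=0$
for all $P\in X$. If one of $H^0(X,\cE)$ and $H^1(X,\cE)$ is zero, this holds
if and only if the other is projective.
\item[(b)] Suppose that all points are residually separable, for instance that
$k$ is perfect. Then $R\Gamma(X,\cE)$ is perfect if and only if, for every
$P\in X$, the fibre $\cE(P)$ is free over $k(P)[G_{P,2}]$ and
$\hat\cE_P\cong\hat\fm_P\otimes_{k(P)}\cE(P)$ as $G_{P,1}$-lattices.
\item[(c)] Let $k$ be arbitrary and let $X$ be smooth and geometrically
irreducible. Then $R\Gamma(X,\cE)$ is perfect if and only if the pull-back of
$\cE$ to $X\times_k\bar k$ satisfies the condition in (b).
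\end{enumerate}
\end{theorem}

\begin{proof}
A $k[G]$-module of finite projective dimension is projective. So by
Lemma~\ref{complex}, $R\Gamma(X,\cE)$ is perfect if and only if $T$ is
projective. The module $T_{\tilde R}(\cE)$ is a summand of the restriction of
$T$ to $G_{\tilde R}$, and it has no non-zero projective summand. Hence $T$ is
projective only if it is zero. This proves (a). Part (b) follows from (a),
Proposition~\ref{defect}(c) and Theorem~\ref{local}. For (c), use flat base
change and the fact that $T$ is projective if and only if $T\otimes_k\bar k$ is.
\end{proof}

We turn to the second question, and begin with a formula with rational
coefficients. Put
\[\mathcal N:=\sum_{R\in Y}\frac1{e^t_{\tilde R}}
\sum_{d=1}^{e^t_{\tilde R}-1}d\,w_{R,-d}\in K_0(k[G])_\QQ\]
and
\begin{multline}\label{c}
c(\cE):=r\chi(\cO_Y)+\frac{\deg\cE}{n}\\
-\sum_{R\in Y}\left(
\frac{\dim_kT_{\tilde R}(\cE)+\frac r2\delta_{\tilde R}[k(\tilde R):k]}
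{|G_{\tilde R}|}
+\frac{[k(R):k]}{e^t_{\tilde R}}\sum_{i=1}^rl_{\tilde R,i}\right).
\end{multline}
Only branch points contribute to these sums.

\begin{prop}\label{rational}
In $K_0(k[G])_\QQ$ we have
\begin{equation}\label{psi}
\psi(\cE)=-r\mathcal N+\sum_{R\in Y}\sum_{i=1}^r\sum_{d=1}^{l_{\tilde R,i}}w_{R,d}
+c(\cE)[k[G]].
\end{equation}
Moreover $c(\cE)=\chi(\Tr_G(\pi_*\cE))$. In particular $c(\cE)$ is an integer.
\end{prop}

\begin{proof}
Let $Q$ be a finite-dimensional $k[G]$-module. By Galois descent, $\cF_Q$ is
locally free of rank $r\dim Q$ and the natural map
$\pi^*\cF_Q\to\cE\otimes_kQ$ is injective. We compute its cokernel at
$P=\tilde R$, writing $M=\hat\cE_P$, $e=e^t_P$, $l_i=l_{P,i}$ and
$w_d=w_{R,d}$. Let $L_Q$ be the $\Gamma$-lattice $(M_0\otimes Q)^S$. After
completion at $P$, the map is the composite of the injections
\[B\otimes_AL_Q^\Gamma\to B\otimes_{B'}L_Q\to M\otimes_kQ.\]
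By Lemma~\ref{index}(a) and (\ref{tameindex}), its cokernel has dimension
\begin{equation}\label{cok}
\nu(M)\dim Q+|S|f\sum_{a=0}^{e-1}a\,\dim_k(\tau^a\otimes L_Q/\fn L_Q)^\Gamma .
\end{equation}

We claim that
\begin{equation}\label{claims}
\dim_k(\tau^a\otimes L_Q/\fn L_Q)^\Gamma=\sum_{i=1}^r\langle w_{l_i-a},Q\rangle,
\qquad\sum_{j=0}^{e-1}\langle w_j,Q\rangle=[\kappa:k]\dim Q.
\end{equation}
By Frobenius reciprocity, $\langle w_d,Q\rangle=\dim_k(W_{P,d}\otimes Q)^{G_P}$.
So all terms in (\ref{claims}) make sense for $k[G_P]$-modules $Q$, and they are
additive in short exact sequences. We may therefore assume that $Q$ is a simple
$k[G_P]$-module, so that $S$ acts trivially on it. Then
$L_Q=\Tr_S(M)\otimes_kQ$ and $L_Q/\fn L_Q\cong\bigoplus_i\tau^{-l_i}\otimes_kQ$.
Also $(W_{P,d}\otimes Q)^{G_P}\cong(\tau^{-d}\otimes_kQ)^\Gamma$ by
Proposition~\ref{W}. This gives the first equality. The second follows from
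Lemma~\ref{tame}(a), since $\lambda'\otimes_kQ$ is a sum of $\dim Q$ powers of
$\tau$.

There are $n/|G_P|$ points above $R$, each contributing (\ref{cok}), and
$|G_P|=|S|fe$. Comparing the degrees of $\pi^*\cF_Q$ and $\cE\otimes Q$ gives
\begin{multline*}
\chi(\cF_Q)=\Bigl(r\chi(\cO_Y)+\frac{\deg\cE}n
-\sum_R\frac{\nu(\hat\cE_{\tilde R})}{|G_{\tilde R}|}\Bigr)\dim Q\\
-\sum_R\sum_{i=1}^r\sum_{a=0}^{e^t_{\tilde R}-1}\frac a{e^t_{\tilde R}}
\langle w_{R,\,l_{\tilde R,i}-a},Q\rangle.
\end{multline*}
For $0\le l<e$, let $j\in\{0,\dots,e-1\}$ be the residue of $a-l$. Then $a=j+l$
if $a\ge l$, and $a=j+l-e$ if $a<l$. Hence
\[\sum_{a=0}^{e-1}\frac ae\,w_{l-a}=\sum_{j=0}^{e-1}\frac je\,w_{-j}
+\frac le\sum_{j=0}^{e-1}w_j-\sum_{d=1}^lw_d.\]
We insert this and use the second equality of (\ref{claims}),
Lemma~\ref{index}(b) and $\dim Q=\langle k[G],Q\rangle$. It follows that the
right-hand side of (\ref{psi}) pairs with $Q$ to $\chi(\cF_Q)$. By
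Lemma~\ref{complex}, this proves (\ref{psi}).

Finally take $Q=k$. We have $\langle w_d,k\rangle=\dim_k(\tau^{-d})^\Gamma=0$
unless $e$ divides $d$. So (\ref{psi}) gives $c(\cE)=\chi(\cF^G)$. The completed
stalk of $\cF^G$ at $R$ is $(\Tr_SM)^\Gamma=\Tr_{G_P}M$, and therefore
$\cF^G=\Tr_G(\pi_*\cE)$.
\end{proof}

The ramification module was constructed for weakly ramified covers in
\cite[Theorem 4.3]{Ko} and \cite[Theorem 3.3]{FK}. It exists for every cover,
provided that the cotangent spaces are taken on the quotients by wild inertia.

\begin{theorem}\label{ram}
There is a projective $k[G]$-module $N_{G,X}$, unique up to isomorphism, with
\begin{equation}\label{N}
\bigoplus^nN_{G,X}\cong\bigoplus_{P\in X}\ \bigoplus_{d=1}^{e_P^t-1}\
\bigoplus^{|S_P|\,d}\Ind_{I_P}^G\Cov(\tau_P^{d}).
\end{equation}
Its class is $\mathcal N$.
\end{theorem}

\begin{proof}
Formula (\ref{psi}) for $\cE=\cO_X$ shows that $\mathcal N$ lies in
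$K_0(k[G])$. By its definition, its coordinates in the basis of indecomposable
projective modules are non-negative. So $\mathcal N$ is the class of a unique
projective module. By Proposition~\ref{W}, the right-hand side of (\ref{N}) has
class $n\mathcal N$.
\end{proof}

One cannot replace $\tau_P$ by $\theta_P$ in (\ref{N}). Let $k$ be algebraically
closed, let $m>1$ be prime to $p$, and let $G=\ZZ/p\times\mu_m$ act on the curve
$y^p-y=x^m$, acting on $x$ by the character $\xi$. At the points with $x=0$ we
have $\theta=\tau=\xi$. At infinity we have $\theta^p=\tau=\xi^{-1}$. With
$\theta$ in place of $\tau$, the projective cover of $\xi$ would occur in
$N_{G,X}$ with multiplicity $(1+d)/m$, where $d\equiv-p\bmod m$. This is an
integer only if $p\equiv1\bmod m$.

\begin{theorem}[Equivariant Riemann-Roch formula]\label{main}
Let $k$ be any field and let $\pi$ be arbitrarily ramified.
\begin{enumerate}
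\item[(a)] Let $\cE$ be a locally free $G$-sheaf of rank $r$. With the integers
$l_{P,i}$ and $c(\cE)$ of (\ref{l}) and (\ref{c}), we have in $K_0(G,k)$:
\begin{multline}\label{RR}
\chi(G,X,\cE)=-r[N_{G,X}]
+\sum_{R\in Y}\sum_{i=1}^r\sum_{d=1}^{l_{\tilde R,i}}
[\Ind_{G_{\tilde R}}^GW_{\tilde R,d}]+c(\cE)[k[G]]\\
+\sum_{R\in Y}[\Ind_{G_{\tilde R}}^GT_{\tilde R}(\cE)].
\end{multline}
The last sum is zero if and only if $R\Gamma(X,\cE)$ is perfect, and then
(\ref{RR}) holds in $K_0(k[G])$. If $H^1(X,\cE)=0$, then (\ref{RR}) becomes an
isomorphism of $k[G]$-modules once the negative terms are moved to the left.
\item[(b)] Let $\cE=\cL(D)$ for any equivariant divisor $D=\sum n_PP$. Write
\[\left\lceil\frac{n_P-\delta_P}{e_P^w}\right\rceil=l_P+m_Pe_P^t
\qquad\text{with }0\le l_P<e_P^t,\ m_P\in\ZZ.\]
Then $l_{P,1}=l_P$, and
\begin{align*}
c(\cL(D))&=\chi(\cO_Y)+\sum_{R\in Y}[k(R):k]\,m_{\tilde R},\\
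\dim_kT_P(\cL(D))&=[k(P):k]\Bigl(n_P-(l_P+m_Pe_P^t)e_P^w-\frac{\delta_P}2\Bigr).
\end{align*}
\end{enumerate}
\end{theorem}

\begin{proof}
(a) By Lemma~\ref{complex} we have $\chi(G,X,\cE)=\psi(\cE)+[T]$, and
$H^0(X,\cE)\oplus C^1\cong C^0\oplus T$ if $H^1(X,\cE)=0$. The group
$K_0(k[G])$ is free on the indecomposable projective modules. So by
Theorem~\ref{ram}, the equality (\ref{psi}) holds in $K_0(k[G])$ and amounts to
an isomorphism of projective modules. All assertions now follow from
Theorem~\ref{criterion}(a) and Krull-Schmidt cancellation.

(b) Put $a:=l_P+m_Pe^t_P$. We have $\hat\cE_P=\fm^{-n_P}$, and
$\Tr_S(\fm^{-n_P})=\fn^{-a}\cong\fn^{-l_P}$ by (\ref{trace}). So $l_{P,1}=l_P$
and $\nu(\hat\cE_P)=[k(P):k](n_P-ae^w_P)$. Lemma~\ref{index}(b) gives the
dimension of $T_P$. The $\Gamma$-invariants of $\fn^{-a}$ form the $(-m_P)$-th
power of the maximal ideal of $A$. Hence
$\Tr_G(\pi_*\cL(D))=\cL(\sum_Rm_{\tilde R}R)$, and
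Proposition~\ref{rational} gives $c(\cL(D))$.
\end{proof}

Suppose that $k$ is perfect and $\pi$ is weakly ramified. Then
$\delta_P=2e^w_P-2$, and
\[n'_P:=(e^w_P-1)+(l_P+m_Pe^t_P)e^w_P\]
is the largest integer $\le n_P$ that is congruent to $-1$ modulo $e^w_P$. The
lattice $\fm^{-n'_P}$ has the same trace as $\fm^{-n_P}$, and
$T(\fm^{-n'_P})=0$ by the dimension formula. Therefore
$T_P(\cL(D))\cong\fm^{-n_P}/\fm^{-n'_P}$. If $n_P=n'_P$ for all $P$, we recover
\cite[Theorem 3.4]{FK}. In the same way, part (a) contains
\cite[Theorem 3.2]{KTTT}.

For $k$ perfect and any $\pi$, suppose that $R\Gamma(X,\cE)$ is perfect. Then
Proposition~\ref{fibre} gives the $l_{P,i}$ in terms of $\cE(P)$. So (\ref{RR})
and (\ref{c}) use nothing about $\cE$ beyond its rank, its degree and its fibres
at the ramified points.

\section{Some consequences of the main theorems}

In this section $p>0$. We first determine the ranks in which perfect cohomology
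occurs.

\begin{theorem}\label{ranks}
Let $k$ be perfect and $r\ge1$. A locally free $G$-sheaf of rank $r$ with
perfect cohomology exists if and only if, for every $P\in X$, the group $G_P$
has a $G_{P,2}$-free semilinear representation of dimension $r$ over $k(P)$. In
particular it is necessary that $|G_{P,2}|$ divide $r$ for all $P$. This is also
sufficient if each $G_{P,2}$ has a complement in $G_P$.
\end{theorem}

\begin{proof}
Necessity follows from Theorem~\ref{criterion}(b). Conversely, for each of the
finitely many $R$ with $S_{\tilde R}\ne1$, choose such a representation $V$ at
$P=\tilde R$. By Galois descent, the lattices $\fm\otimes_\lambda V$ and $B^r$
become isomorphic over the fraction field of $B$. Scaling by a power of a
uniformizer of $A$, we can embed the first in the second. These sublattices and
their $G$-conjugates define a locally free $G$-subsheaf of $\cO_X^r$ of rank
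$r$. Its cohomology is perfect by Theorems~\ref{local} and~\ref{criterion}(a).
Finally, if $H$ is a complement of $G_{P,2}$, then the semilinear permutation
representation $k(P)[G_P/H]$ is $G_{P,2}$-free of dimension $|G_{P,2}|$.
\end{proof}

So a single sheaf of rank prime to $p$ with perfect cohomology forces $\pi$ to
be weakly ramified. For example, let $k$ be algebraically closed and let $X$ be
ordinary. The cokernel of the Frobenius map $\cO_X\to F_*\cO_X$ is a locally
free $G$-sheaf of rank $p-1$ with no cohomology. Thus Nakajima's theorem that
group actions on ordinary curves are weakly ramified \cite[Theorem 2(i)]{Na2} is
a special case of Theorem~\ref{ranks}.

If we keep K\"ock's congruence but drop weak ramification, the Riemann-Roch
space is no longer projective. The next result says that the second
ramification groups are the only obstruction.

\begin{cor}\label{twist}
Let $k$ be perfect and let $D=\sum n_PP$ be an equivariant divisor with
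$n_P\equiv-1\bmod e^w_P$ for all $P$. Let $Q$ be a finite-dimensional
$k[G]$-module. Then $\cL(D)\otimes_kQ$ has perfect cohomology if and only if $Q$
is $G_{P,2}$-free for all $P$. If $H^1(X,\cL(D))=0$, this is equivalent to the
projectivity of $H^0(X,\cL(D))\otimes_kQ$.
\end{cor}

\begin{proof}
As $k$ is perfect, the coefficient field $\lambda$ can be taken to contain $k$.
Multiplication by a power of a uniformizer of $B'$ is an isomorphism of
$S$-lattices $\fm^{-n_P}\cong\fm$. So the completed stalk of $\cL(D)\otimes Q$
is the $S$-lattice $\fm\otimes_\lambda(\lambda\otimes_kQ)$, and
Theorem~\ref{criterion} applies.
\end{proof}

For instance, let $X$ be given by $y^p-y=x$ and $z^p-z=x^m$, where $m>1$ is
prime to $p$. Let $G$ be generated by $\sigma_1:y\mapsto y+1$ and
$\sigma_2:z\mapsto z+1$. The only ramified point $P$ has $G_{P,1}=G$ and
$G_{P,2}=\langle\sigma_2\rangle$. For $b\in k$ let $Q_b:=k[s]/(s^p)$, with
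$\sigma_1$ acting as $1+bs$ and $\sigma_2$ as $1+s$. The sheaves
$\cL(-P)\otimes Q_b$ have perfect cohomology and the smallest possible rank,
and their completed stalks at $P$ are pairwise non-isomorphic.

Finally, in rank one we can also treat inseparable residue field extensions on
curves that are merely regular.

\begin{theorem}
Let $k$ be any field and let $D=\sum n_PP$ be an equivariant divisor. Then
$R\Gamma(X,\cL(D))$ is perfect if and only if every $P\in X$ is residually
separable and satisfies $G_{P,2}=1$ and $n_P\equiv-1\bmod e^w_P$.
\end{theorem}

\begin{proof}
Suppose that the cohomology is perfect, so that $\fm^{-n_P}$ is $S$-free. If
$S\ne1$, let $Z$ be a normal subgroup of $S$ of order $p$. If $B/B^Z$ had
ramification index $1$, then $\fm^{-n_P}\cong B$ as $Z$-modules. But $B$ is not
$Z$-free, because $\Tr_ZB\subseteq\fm$ does not contain $1$. So $B/B^Z$ is
totally ramified. Now $(\fm^{-n_P})^Z$ is an $S/Z$-free fractional ideal of
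$B^Z$, and we can repeat the argument. We find that $\lambda=\lambda'$, so every
$P$ is residually separable. Theorem~\ref{criterion}(b) then gives $G_{P,2}=1$.

When these two conditions hold, we have $\delta_P=2e^w_P-2$. By
Theorem~\ref{main}(b), $T_P(\cL(D))$ then vanishes if and only if
$n_P\equiv-1\bmod e^w_P$. With Theorem~\ref{criterion}(a), this proves both
implications.
\end{proof}

\end{document}
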